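\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\CAT}{CAT}

\title[A gap theorem for the quasi-hyperbolicity constant]{A gap theorem for the quasi-hyperbolicity constant, and three problems of Dragomir and Nicas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dragomir and Nicas showed that the quasi-hyperbolicity constant of a Banach space of dimension at least two is at least $\sqrt2$. We prove that it is at least $5/4$ for every roughly geodesic space that is not Gromov hyperbolic. For geodesic spaces with a coarse quadratic isoperimetric inequality we obtain the sharp bound $\sqrt2$. We compute the constant for all snowflakes of all $\CAT(0)$ spaces and all $L_p$ spaces, which proves their snowflake conjecture. Finally, we show that their roundness bound fails for geodesic spaces at every exponent in $(1,2)$. This settles the three problems posed in their paper.
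\end{abstract}

\maketitle

\section{Introduction}

Write $xy=d(x,y)$. For a quadruple $Q=(x_1,x_2,x_3,x_4)$ in a metric space we always denote the sides and diagonals by
\[
a=x_1x_2,\quad b=x_2x_3,\quad a'=x_3x_4,\quad b'=x_4x_1,\qquad e=x_1x_3,\quad f=x_2x_4 .
\]
A space $X$ satisfies the \emph{$(\mu,\delta)$-inequality} if every quadruple satisfies
\[
e+f\le\mu\max\{a+a',\,b+b'\}+2\delta .
\]
For $\mu=1$ this is Gromov's $\delta$-hyperbolicity. Equivalently, $(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\delta$ for all $o,x,y,z$, where $(x|y)_o=\frac12(ox+oy-xy)$.

Following Dragomir and Nicas \cite{DN}, the \emph{quasi-hyperbolicity constant} $C(X)$ is the infimum of those $\mu$ for which the $(\mu,\delta)$-inequality holds with some $\delta$. The \emph{quadrilateral constant} $C_0(X)$ is the infimum with $\delta=0$. One has $C\le C_0\le2$. For $0<\alpha\le1$ let $X^\alpha$ denote the snowflake $(X,d^\alpha)$. A space is \emph{$p$-round} if always $e^p+f^p\le a^p+a'^p+b^p+b'^p$. Its \emph{roundness} $r(X)$ is the supremum of such $p$.

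\subsection*{Previous results}
The following results and problems are from \cite{DN}. I know of no later progress on the three problems.

\begin{enumerate}
\item A Banach space $V$ with $\dim V\ge2$ has $C(V)=C_0(V)\ge\sqrt2$. If $\dim V\ge3$, equality forces $V$ to be a Hilbert space (Theorem 5.8, based on \cite{GL,KST}). Cartan--Hadamard manifolds of dimension at least two have $C_0=\sqrt2$ (Corollary 7.3).

\item There are non-hyperbolic spaces with $C=1$. Question 3.7 asks whether $C(X)=1$ implies hyperbolicity when $X$ is geodesic or roughly geodesic. Proposition 3.8 asserts this for proper $\CAT(0)$ spaces. Its proof uses the Flat Plane Theorem, which also requires cocompactness.

\item $C_0(\R^\alpha)=m_\alpha^\alpha$, where $m_\alpha\ge1$ solves $(m-1)^\alpha+(m+1)^\alpha=2$ (Theorem 6.6). For $n\ge2$ one has $C_0((\ell_\infty^n)^\alpha)=2^\alpha$ and
\[
2^{\alpha/2}\le C_0((\ell_2^n)^\alpha)\le2^{\min\{\alpha,1/2\}}.
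\]
Conjecture 6.5 states that this lower bound is the true value.

\item Banach spaces satisfy $C_0(V)\le2^{1/r(V)}$ (Theorem 5.11). Question 5.14 asks whether all geodesic spaces do. This is true when $r=1$ or $r=2$.
\end{enumerate}

Gap theorems for other quantities are due to Gromov and Frigerio--Sisto \cite{FS}, for the thinness of triangles relative to their perimeter, and to Wenger \cite{W}, for the isoperimetric constant.

\subsection*{New results}
A space is \emph{roughly geodesic} if, for some $k$, any two points $x,y$ are joined by a map $\gamma\colon[0,xy]\to X$ with $\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le k$ for all $s,t$.

\begin{main}\label{A}
For each $\mu\in[1,5/4)$ there is a constant $K(\mu)$ such that every geodesic space satisfying the $(\mu,\delta)$-inequality is $K(\mu)\delta$-hyperbolic. In particular, a geodesic space with $C_0<5/4$ is a real tree. Every roughly geodesic space with $C<5/4$ is Gromov hyperbolic.
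\end{main}

So Question 3.7 has a positive answer, even with $C=1$ weakened to $C<5/4$. No properness, completeness or curvature assumption is needed.

A geodesic space has a \emph{coarse quadratic isoperimetric inequality} if there are $\rho,A>0$ with the following property. Each loop of finite length $\ell$ extends to a possibly discontinuous map of a triangulated disc with at most $A(\ell^2+1)$ triangles, each having image of diameter at most $\rho$ \cite[III.H.2]{BH}. Examples are normed spaces, $\CAT(0)$ spaces, and Cayley graphs of finitely presented groups with at most quadratic Dehn function. The next theorem extends both halves of the Banach space theorem in (1) to nonlinear spaces.

\begin{main}\label{B}
\textup{(i)} Let $X$ be a non-hyperbolic geodesic space with a coarse quadratic isoperimetric inequality. Then $C(X^\alpha)\ge2^{\alpha/2}$ for $0<\alpha\le1$. In particular $C(X)\ge\sqrt2$.

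\textup{(ii)} Let $M$ be a complete connected smooth manifold that is either Riemannian of dimension at least $2$, or reversible Finsler of dimension at least $3$. Then $C_0(M)\ge\sqrt2$, with equality if and only if $M$ is Riemannian, simply connected and nonpositively curved.
\end{main}

\begin{main}\label{C}
Let $0<\alpha\le1$.

\textup{(i)} Every $\CAT(0)$ space $X$ has $C_0(X^\alpha)\le2^{\alpha/2}$. If $X$ is not hyperbolic, then $C(X^\alpha)=C_0(X^\alpha)=2^{\alpha/2}$. In particular, Conjecture 6.5 of \cite{DN} is true.

\textup{(ii)} Every unbounded geodesic hyperbolic space $X$ has $C(X^\alpha)=m_\alpha^\alpha$.

\textup{(iii)} If $X$ is an $L_p$ space of dimension at least $2$, where $1\le p\le\infty$, then
\[
C(X^\alpha)=C_0(X^\alpha)=2^{\alpha\max\{1/p,\,1-1/p\}}.
\]
\end{main}

\begin{main}\label{D}
For every $p\in(1,2)$ there is a compact geodesic space $X$ with $r(X)=p$ and $C_0(X)>2^{1/p}$.
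\end{main}

By Theorems \ref{B} and \ref{C}, the values of $C$ on unbounded geodesic spaces with a coarse quadratic isoperimetric inequality form exactly the set $\{1\}\cup[\sqrt2,2]$. I do not determine the optimal threshold in Theorem~\ref{A} for arbitrary geodesic spaces. It lies in $[5/4,\sqrt2]$.

\section{The gap theorem}

Fix $\mu\in[1,5/4)$ and put $\eta=5/4-\mu\in(0,1/4]$. The main step is to show that, under the $(\mu,0)$-inequality, two geodesics from a common point to nearby points coincide until shortly before their ends.

\begin{lemma}\label{wedge}
If pointed spaces $X_i$ all satisfy the $(\mu,\delta)$-inequality, so does their wedge, obtained by identifying the base points.
\end{lemma}

\begin{proof}
Assign each point of a quadruple to a summand containing it. If a point is alone in its summand, replace it by the base point and reassign it to another occupied summand. This decreases $e+f$, $a+a'$ and $b+b'$ by the same amount. Since $\mu\ge1$, it suffices to treat the new quadruple.

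We end with all four points in one summand, where the inequality holds, or with two points in each of two summands. In the latter case two of the three sums equal the total distance of the four points from the base point, and the third is no larger.
\end{proof}

Let $J\subset\R$ be an interval and $\varepsilon\ge0$. Consider maps $\gamma,\sigma$ from $J$ to a space satisfying the $(\mu,0)$-inequality, such that for all $s,t\in J$
\begin{equation}\label{lines}
d(\gamma(s),\gamma(t)),\ d(\sigma(s),\sigma(t))\le|s-t|+\varepsilon,
\qquad d(\gamma(s),\sigma(t))\ge|s-t|.
\end{equation}
Call $[s,t]\subset J$ \emph{wide} if $s<t$ and
\[
\max\{d(\gamma(s),\sigma(t)),\ d(\gamma(t),\sigma(s))\}\ge2(t-s).
\]

\begin{lemma}[A wide interval has a longer wide neighbour]\label{wide}
Let $[s,t]$ be wide, of length $u\ge3\varepsilon/\eta$, and put $v=(1+\eta)u$. If $[s-v,t+v]\subset J$, then $[s-v,s]$ or $[t,t+v]$ is wide.
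\end{lemma}

\begin{proof}
By symmetry assume $d(\gamma(t),\sigma(s))\ge2u$. Take
\[
(x_1,x_2,x_3,x_4)=\bigl(\gamma(t),\ \gamma(s-v),\ \sigma(s),\ \sigma(t+v)\bigr).
\]
By \eqref{lines},
\[
e+f\ge2u+(u+2v)=(5+2\eta)u,\qquad a+a'\le2(u+v)+2\varepsilon\le4v+2\varepsilon .
\]
If neither neighbour is wide, then $b+b'<4v$. Hence $(5+2\eta)u\le4\mu(1+\eta)u+2\mu\varepsilon$. Since $4\mu=5-4\eta$, this gives
\[
(\eta+4\eta^2)u\le2\mu\varepsilon\le3\varepsilon\le\eta u,
\]
which is impossible because $u>0$.
\end{proof}

\begin{lemma}\label{merge}
Let $X$ satisfy the $(\mu,0)$-inequality. Let $\gamma,\sigma\colon[0,T]\to X$ be unit speed geodesics with $\gamma(0)=\sigma(0)=o$, and let $r=d(\gamma(T),\sigma(T))$. Then $\gamma(t)=\sigma(t)$ whenever $0\le t<T-5r/\eta^2$.
\end{lemma}

\begin{proof}
Attach one ray to $X$ at $o$ and a second at $\gamma(T)$. By Lemma~\ref{wedge} the enlarged space satisfies the $(\mu,0)$-inequality. Extend $\gamma$ along these rays to a unit speed line, and put $\sigma(t)=\gamma(t)$ for $t\notin[0,T]$. Thus $\sigma$ has a jump of size $r$ at $T$.

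Let $H$ equal $-d(o,\cdot)$ on the first ray and $d(o,\cdot)$ elsewhere. This function is $1$-Lipschitz, and $H(\gamma(t))=H(\sigma(t))=t$. So \eqref{lines} holds on $\R$ with $\varepsilon=r$, and on $(-\infty,T]$ with $\varepsilon=0$.

Since $d(\gamma(s),\sigma(t))\le|s-t|+2T$, wide intervals have length at most $2T$. If one had length at least $3r/\eta$, iterating Lemma~\ref{wide} on $\R$ would give arbitrarily long ones. Therefore
\begin{equation}\label{short}
\text{every wide interval has length less than }3r/\eta .
\end{equation}

Suppose $t_0<T$ and $\gamma(t_0)\ne\sigma(t_0)$. By continuity, $[t_0-u_0,t_0]$ is wide for some small $u_0>0$. Apply Lemma~\ref{wide} repeatedly, now with $J=(-\infty,T]$ and $\varepsilon=0$. We obtain wide intervals of lengths $u_j=(1+\eta)^ju_0$, whose right endpoints satisfy $t_{j+1}\le t_j+u_{j+1}$. By \eqref{short} the process stops at some $n$, and this can only happen because $t_n+u_{n+1}>T$. Hence
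\[
T-t_0<\sum_{j=1}^{n+1}u_j\le\frac{(1+\eta)^2}{\eta}\,u_n\le\frac{25}{16}\cdot\frac{3r}{\eta^2}\le\frac{5r}{\eta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1: $X$ geodesic, $\delta=0$.}
Lemma~\ref{merge} with $r=0$ shows that geodesics are unique. Fix $o\in X$ and $t>0$. For $ox>t$, let $\pi_t(x)$ be the point of $[o,x]$ at distance $t$ from $o$. The points of $[o,x]$ and $[o,y]$ at distance $T=\min\{ox,oy\}$ from $o$ are at most $2\,xy$ apart. So Lemma~\ref{merge} shows that $\pi_t$ is locally constant on $\{x:ox>t\}$.

Every $z\in[x,y]$ satisfies $oz\ge(x|y)_o$. As $[x,y]$ is connected, $(x|y)_o>t$ implies $\pi_t(x)=\pi_t(y)$. Conversely, $\pi_t(x)=\pi_t(y)$ implies $xy\le ox+oy-2t$, that is, $(x|y)_o\ge t$. Consequently, if $0<t<\min\{(x|z)_o,(z|y)_o\}$, then $\pi_t(x)=\pi_t(z)=\pi_t(y)$ and $(x|y)_o\ge t$. Thus $X$ is $0$-hyperbolic, hence a real tree.

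\emph{Step 2: $X$ geodesic, $\delta>0$.}
We use Gromov's theorem that a geodesic space is hyperbolic if and only if all its asymptotic cones are real trees; see \cite[\S3]{FS} for a proof. The asymptotic cones of $X$ are geodesic and satisfy the $(\mu,0)$-inequality. By Step 1, $X$ is hyperbolic.

For the uniform constant, rescale so that $\delta=1$. If $K(\mu)$ did not exist, there would be geodesic spaces $X_n$ satisfying the $(\mu,1)$-inequality with $X_n$ not $n$-hyperbolic. By Lemma~\ref{wedge}, their wedge would contradict the preceding paragraph.

\emph{Step 3: $X$ roughly geodesic with constant $k$, and $C(X)<5/4$.}
For $R>0$, let $G$ be the metric graph with vertex set $X$ and an edge of length $R$ between any two distinct points at distance at most $R+k$. Subdividing rough geodesics shows that $G$ is connected, hence geodesic, and that on $X$
\[
d_G-R\le d\le(1+k/R)\,d_G .
\]
Every point of $G$ is within $R$ of a vertex, so $C(G)\le(1+k/R)C(X)$. For large $R$ this is less than $5/4$, and $G$ is hyperbolic by Step 2.

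We return to $X$ by a standard argument. Its rough geodesics, which we denote by $[x,y]$, are uniform quasi-geodesics in $G$. By stability of quasi-geodesics \cite[III.H.1.7--1.8]{BH}, triangles made of them are $D$-slim in $X$ for some $D$. The triangle inequality gives $(x|y)_o\le d(o,[x,y])+k$.

Moving along $[x,y]$ in steps of size at most $k+1$, we find $m\in[x,y]$ within $D'=D+k+1$ of both $[o,x]$ and $[o,y]$. Then $om+mx\le ox+2(D'+k)$, and likewise for $y$. Adding gives $om\le(x|y)_o+2(D'+k)$. Therefore
\[
\min\{(x|z)_o,(z|y)_o\}\le d(o,[x,z]\cup[z,y])+k\le om+D+k\le(x|y)_o+2D'+D+3k ,
\]
and $X$ is hyperbolic.
\end{proof}

\section{The sharp lower bound and rigidity}

Part (i) of Theorem~\ref{B} rests on two published results.

\begin{enumerate}
\item[(W)] (Wenger \cite[\S\S3--4]{W}, summarized in \cite[\S1.1]{W}.) Let $X$ be a non-hyperbolic geodesic space with a coarse quadratic isoperimetric inequality. Then there are a space $X'$ containing $X$ isometrically at finite Hausdorff distance, subsets $Z_n\subset X'$, and numbers $r_n\to\infty$ such that $(Z_n,d/r_n)$ converges in the Gromov--Hausdorff sense to a compact space $Z$. Moreover, some Lipschitz image in $Z$ of a compact subset of $\R^2$ has positive Hausdorff $2$-measure.

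\item[(K)] (Kirchheim \cite{K}, as stated in \cite[Theorem 2.1]{W}.) If $Z$ contains such a Lipschitz image, there is a normed plane $V$ such that, for every $\varepsilon>0$, each finite subset of $V$ has a rescaled copy that embeds $(1+\varepsilon)$-bilipschitzly in $Z$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
Take $V$ from (W) and (K). As in the construction of an Auerbach basis, choose unit vectors $u,v\in V$ maximizing $|\det(u,v)|$. Then
\[
2|\det(u,v)|=|\det(u+v,u-v)|\le\|u+v\|\,\|u-v\|\,|\det(u,v)|.
\]
So the quadruple $(0,u,u+v,v)$ has all sides equal to $1$ and $ef\ge2$.

By (W), (K) and a diagonal choice, there are quadruples in $X$ and numbers $\lambda_n\to\infty$ such that their six distances, divided by $\lambda_n$, converge to those of this quadruple. Suppose $X^\alpha$ satisfies the $(\mu,\delta)$-inequality. Dividing by $\lambda_n^\alpha$ and passing to the limit gives
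\[
2\mu\ge e^\alpha+f^\alpha\ge2(ef)^{\alpha/2}\ge2\cdot2^{\alpha/2}.\qedhere
\]
\end{proof}

Part (ii) is an analogue of the characterization of Ptolemaic manifolds in \cite{BFW}.

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
In a chart centred at $x$, the ratio $d(tu,tv)/t$ tends to the tangent norm of $u-v$ as $t\downarrow0$. So $C_0(M)\ge C_0(T_xM)\ge\sqrt2$, by item (1) of the introduction. That item also gives equality for Cartan--Hadamard manifolds.

Conversely, suppose $C_0(M)=\sqrt2$. In the Finsler case every tangent norm is Euclidean, again by (1), so $M$ is Riemannian. Let $u,v\in T_xM$ be orthonormal, spanning a plane of sectional curvature $\kappa$. For small $t$, the images of $tu,tv,-tu,-tv$ under $\exp_x$ have diagonals $2t$. By the usual expansion of distance in normal coordinates, each squared side is $2t^2-\kappa t^4/3+O(t^5)$. Thus $\kappa>0$ would give $C_0(M)>\sqrt2$. Hence $\kappa\le0$.

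Suppose $M$ is not simply connected. Let $\ell(x)$ be the least length of a noncontractible loop at $x$. The function $\ell$ is locally bounded away from zero. There is a point $x$ with $\ell(y)\ge\frac9{10}\ell(x)$ whenever $xy\le\ell(x)$. Otherwise, successively choosing violating points would give a Cauchy sequence along which $\ell\to0$.

Take four equally spaced points on a shortest noncontractible loop at this $x$, of length $\ell=\ell(x)$. All sides are at most $\ell/4$. A minimizing geodesic from $x_1$ to $x_3$ splits the loop into two loops at $x_1$ of length $\ell/2+e$, and one of them is noncontractible. Thus $e\ge2\ell/5$, and likewise $f\ge2\ell/5$. This gives $C_0(M)\ge8/5>\sqrt2$, a contradiction.
\end{proof}

\section{Snowflakes}

Consider the following condition on a metric space: for every quadruple and all $s,t\in(0,1)$,
\begin{equation}\label{box}
s(1-s)e^2+t(1-t)f^2\le K\bigl[st\,a^2+(1-s)t\,b^2+(1-s)(1-t)a'^2+s(1-t)b'^2\bigr].
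\end{equation}
For $K=1$ this is a known $\CAT(0)$ inequality. The derivation of Reshetnyak's and Ptolemy's inequalities from it, which we repeat in \eqref{RP}, is also known; see \cite{ANN,S}.

\begin{prop}\label{snow}
If $X$ satisfies \eqref{box}, then $C_0(X^\alpha)\le(2K)^{\alpha/2}$ for $0<\alpha\le1$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{RP}
e^2+f^2\le K(a^2+a'^2+2bb'),\qquad ef\le K(aa'+bb').
\end{equation}
For the first inequality put $t=1-s$ in \eqref{box}, divide by $s(1-s)$, and take the infimum over $s$. For the second, divide \eqref{box} by $\sqrt{s(1-s)t(1-t)}$ and apply the arithmetic-geometric mean inequality on the left. The result is
\[
2ef\le K\bigl(\xi a^2+\xi^{-1}a'^2+\zeta b^2+\zeta^{-1}b'^2\bigr),\qquad
\xi^2=\frac{st}{(1-s)(1-t)},\quad\zeta^2=\frac{(1-s)t}{s(1-t)}.
\]
Here $\xi,\zeta$ range independently over $(0,\infty)$. Taking the infimum proves \eqref{RP}.

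After a cyclic relabelling we may assume $bb'\le aa'$. Put $\lambda=\sqrt{2K}$. Then \eqref{RP} gives
\[
ef\le\lambda^2aa',\qquad(e+f)^2\le K\bigl((a+a')^2+4bb'\bigr)\le\lambda^2(a+a')^2 .
\]
This settles $\alpha=1$. It also shows that, for all $\tau>0$,
\[
(1+\tau e)(1+\tau f)\le(1+\tau\lambda a)(1+\tau\lambda a').
\]
For $0<\alpha<1$ and $x\ge0$ we have $\int_0^\infty\log(1+\tau x)\,\tau^{-1-\alpha}\,d\tau=c_\alpha x^\alpha$, with $0<c_\alpha<\infty$. Taking logarithms and integrating gives $e^\alpha+f^\alpha\le\lambda^\alpha(a^\alpha+a'^\alpha)$.
\end{proof}

The next lemma uses interpolation in the manner of Williams and Wells \cite{WW}.

\begin{lemma}\label{interp}
Every $L_p$ space satisfies \eqref{box} with $K=2^{|1-2/p|}$. Every $\CAT(0)$ space satisfies it with $K=1$.
\end{lemma}

\begin{proof}
We may use complex scalars. Put $(w_1,w_2,w_3,w_4)=(s,t,1-s,1-t)$, and give $\{1,3\}\times\{2,4\}$ the probability weights $w_iw_j$. For a function $g=(g_{ij})$ from this set to a Banach space, put $\|g\|^2=\sum w_iw_j\|g_{ij}\|^2$ and
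\[
T_1g=\sqrt{w_1w_3}\sum_{j=2,4}w_j(g_{1j}-g_{3j}),\qquad
T_2g=\sqrt{w_2w_4}\sum_{i=1,3}w_i(g_{i2}-g_{i4}).
\]
These are the integrals of $g$ against two scalar functions of mean zero and variance one. One function depends only on $i$ and the other only on $j$, so they are orthonormal. Hence
\[
\|T_1g\|^2+\|T_2g\|^2\le K\|g\|^2
\]
holds with $K=2$ in every Banach space, by Cauchy--Schwarz, and with $K=1$ in $L_2$, by Bessel's inequality. Apply the Riesz--Thorin theorem for mixed norms \cite[Theorems 5.1.1 and 5.1.2]{BL} between $L_2$ and $L_1$, or between $L_2$ and $L_\infty$, keeping the outer exponent equal to $2$. The interpolation parameter is $|1-2/p|$, so the inequality holds in $L_p$ with $K=2^{|1-2/p|}$. Taking $g_{ij}=x_i-x_j$ gives \eqref{box}.

For any quadruple in a $\CAT(0)$ space there is a Euclidean quadruple with the same sides and with diagonals at least as long \cite[II.1.11]{BH}. So the second assertion follows from the case $p=2$.
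\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The upper bounds in (i) and (iii) follow from Proposition~\ref{snow} and Lemma~\ref{interp}. The lower bound in (i) is Theorem~\ref{B}(i). For Euclidean spaces it follows simply by considering large squares.

For the lower bound in (iii), note that $X$ contains $\ell_p^2$ isometrically. The quadruples with vertices $(\pm1,\pm1)$, and with vertices $(\pm1,0),(0,\pm1)$, have ratios of diagonal to side $2^{1/p}$ and $2^{1-1/p}$. Both can be dilated arbitrarily.

In (ii), $X$ contains arbitrarily long segments, so $C(X^\alpha)\ge C_0(\R^\alpha)=m_\alpha^\alpha$. For the reverse inequality, first take a quadruple in a real tree. The segments $[x_1,x_3]$ and $[x_2,x_4]$ are disjoint or meet in a possibly degenerate segment. Map both isometrically to $\R$, so that the maps agree on the intersection. If the segments are disjoint, send the bridge between them to a single point. This gives a $1$-Lipschitz map from the spanned subtree to $\R$ that preserves both diagonals. Therefore
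\[
e^\alpha+f^\alpha\le m_\alpha^\alpha\max\{a^\alpha+a'^\alpha,\ b^\alpha+b'^\alpha\}
\]
in every real tree. By Gromov's tree approximation lemma \cite[Chapter 2, Theorem 12]{GH}, any four points of $X$ map to a real tree with distances changed by at most a fixed constant $\delta'$. The $\alpha$-th powers of the distances change by at most $\delta'^\alpha$. Hence $C(X^\alpha)\le m_\alpha^\alpha$.
\end{proof}

\section{Roundness}

Fix $p\in(1,2)$ and put
\[
F(Q)=e^p+f^p-a^p-a'^p-b^p-b'^p ,
\]
so that $p$-roundness means $F\le0$. We first construct a $p$-round geodesic space containing a quadruple with $F=0$ and $a\ne a'$. A product construction then gives Theorem~\ref{D}.

Call $Q$ \emph{trivial} if $a=a'=0$ or $b=b'=0$. Trivial quadruples have $F=0$. We need the classical fact that
\begin{equation}\label{euc}
F(Q)<0\quad\text{for every nontrivial quadruple in the Euclidean plane.}
\end{equation}
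Indeed, $|x|^p=c\int_{\R^2}(1-\cos\langle\xi,x\rangle)|\xi|^{-2-p}\,d\xi$ with $c>0$. So $F(Q)=-\frac c2\int|\widehat\nu(\xi)|^2|\xi|^{-2-p}\,d\xi$, where $\nu=\delta_{x_1}-\delta_{x_2}+\delta_{x_3}-\delta_{x_4}$. The measure $\nu$ vanishes only for trivial $Q$.

By a \emph{cap} we mean a closed ball of radius less than $\pi/2$ in the unit sphere $S^2$, with the angular metric. Caps are strictly convex. For a cap $B$, let $\N(B)$ be the set of nontrivial quadruples in $B$ with $F\ge0$.

\begin{lemma}\label{compact}
$\N(B)$ is compact.
\end{lemma}

\begin{proof}
The function $d^2$ is smooth near $B\times B$. So, off the diagonal, the mixed second derivatives of $d^p$ are bounded by a constant times $d^{p-2}$.

Let $Q\in\N(B)$ have diameter $D$, and put $h=\max\{a,a'\}>0$. If $h\le D/4$, the segments $[x_1,x_2]$ and $[x_3,x_4]$ are at least $D/2$ apart. Integrating the mixed derivative over their product gives
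\[
e^p+f^p-b^p-b'^p\le MD^{p-2}aa',
\]
where $M$ depends only on $B$ and $p$. Thus $0\le F(Q)\le MD^{p-2}h^2-h^p$. Since $p<2$, in all cases $\max\{a,a'\}\ge\kappa D$ for a constant $\kappa>0$. Likewise $\max\{b,b'\}\ge\kappa D$.

If members of $\N(B)$ had diameters tending to zero, rescaling them to diameter one would give in the limit a nontrivial planar quadruple with $F\ge0$. This contradicts \eqref{euc}. So $D$ is bounded below on $\N(B)$, and all limits of members of $\N(B)$ are nontrivial.
\end{proof}

Write $\nabla_iF$ for the gradient of $F$ with respect to $x_i$.

\begin{lemma}\label{par}
Let $Q$ be a nontrivial quadruple in a cap with $F(Q)=0$, $a=a'$ and $b=b'$. Then its points are distinct and its diagonals have a common midpoint. If $f\le e$, then $\nabla_2F$ and $\nabla_4F$ are nonzero at $Q$.
\end{lemma}

\begin{proof}
Nontriviality gives $a,b>0$. Each of $e^p,f^p$ is at most $(a+b)^p<2(a^p+b^p)=e^p+f^p$, so $e,f>0$. By \eqref{euc} the points do not lie on a great circle, so they span $\R^3$.

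The permutation $x_1\leftrightarrow x_3$, $x_2\leftrightarrow x_4$ preserves distances. It therefore extends to an orthogonal involution, which is neither $I$ nor $-I$. Suppose it is a reflection. The signed spherical distance to the mirror is a $1$-Lipschitz map to $\R$ preserving both diagonals. The image $Q'$ of $Q$ satisfies $0=F(Q)\le F(Q')\le0$. So all sides are preserved, and $Q'$ is trivial by \eqref{euc}. This is a contradiction. The involution is thus a half-turn. The midpoints of both diagonals lie on its axis and in the cap, so they coincide.

Now let $f\le e$. By symmetry it suffices to treat $x_2$. Let $u_j$ be the unit vector at $x_2$ pointing towards $x_j$, and let $\theta$ be the angle between $u_1$ and $u_3$. If $\nabla_2F=0$, then $f^{p-1}u_4=a^{p-1}u_1+b^{p-1}u_3$, so
\[
f^{2p-2}=a^{2p-2}+b^{2p-2}+2(ab)^{p-1}\cos\theta .
\]
Hinge comparison on the sphere gives $e^2\le a^2+b^2-2ab\cos\theta$. Hence
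\begin{equation}\label{grad}
f^{2p-2}+(ab)^{p-2}e^2\le(a^p+b^p)(a^{p-2}+b^{p-2}).
\end{equation}
Both \eqref{grad} and $F=0$ are homogeneous in the four numbers $a,b,e,f$, so we may normalize $a^p+b^p=1$. Then $a,b<1$, $e^p+f^p=2$ and $f\le1\le e$. Since $(ab)^{p-2}>1$, the left side of \eqref{grad} is at least
\[
f^p+(ab)^{p-2}e^p\ge1+(ab)^{p-2}>a^{p-2}+b^{p-2}.
\]
The last step is $(a^{p-2}-1)(b^{p-2}-1)>0$. This contradicts \eqref{grad}.
\end{proof}

\begin{prop}\label{asym}
There is a compact convex subset $\Omega$ of a cap that is $p$-round and contains a quadruple with $F=0$ and $a\ne a'$.
\end{prop}

\begin{proof}
Let $B_R$ be the cap of radius $R$ about a fixed centre. For a square inscribed in $\partial B_R$, we have $F\to2\pi^p-4(\pi/2)^p>0$ as $R\to\pi/2$. By Lemma~\ref{compact} there is a least $R\in(0,\pi/2)$ with $\N(B_R)\ne\emptyset$. Put $B=B_R$. A quadruple in $B$ with $F>0$ could be perturbed into a smaller cap. So $B$ is $p$-round and $F=0$ on $\N(B)$.

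If some member of $\N(B)$ has $a\ne a'$ or $b\ne b'$, take $\Omega=B$, relabelling cyclically if necessary. Assume from now on that every member has $a=a'$ and $b=b'$.

\emph{Claim: for each $Q\in\N(B)$, the diagonals are distinct diameters of $B$, and each $\nabla_iF(Q)$ is a positive multiple of the outward normal of $B$.}

Say $f\le e$. Rotate $Q$ so that the common midpoint of its diagonals is the centre of $B$. Since $e\le2R$, the rotated copy lies in $B$, and it maximizes $F$ on $B^4$. By Lemma~\ref{par} its second vertex is not an interior point. So $f=2R$, and then $e=2R$. Thus the diagonals of the original $Q$ are diameters of $B$. As $e=f$, Lemma~\ref{par} shows that all four gradients are nonzero. By maximality they point along the outward normal. This proves the claim.

Fix $Q\in\N(B)$. At $x_1$, the gradient of $F$ is normal to $\partial B$, while the gradient of $a-a'$ is along the side $[x_1,x_2]$, which is not a diameter. These two gradients are linearly independent. By the inverse function theorem we can move $x_1$ to get quadruples $Q_n=(x_i^n)\to Q$ with $F(Q_n)=0$ and $a\ne a'$. Let $\Omega_n$ be the convex hull of $Q_n$. For large $n$ these convex quadrilaterals lie in a fixed cap. We show that they are eventually $p$-round.

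Otherwise, along a subsequence, $F$ has a positive maximum on $\Omega_n^4$, attained at some $P_n=(y_i^n)$. By Lemma~\ref{compact} we may assume $P_n\to P$, where $P\in\N(B)$ lies in the convex hull of $Q$. That hull meets $\partial B$ only at its four vertices. By the claim, $P=Q$ after a relabelling that preserves $F$.

At $x_i$, both sides of $Q$ make an angle strictly less than $\pi/2$ with the inward normal of $B$, which is the direction of $-\nabla_iF(Q)$. The segment from $x_i^n$ to $y_i^n$ lies between the two sides of $Q_n$ at $x_i^n$, and its length tends to zero. Hence, for large $n$, if $y_i^n\ne x_i^n$, the direction from $y_i^n$ towards $x_i^n$ makes an acute angle with $\nabla_iF(P_n)$. Moving $y_i^n$ in this direction stays in $\Omega_n$ and increases $F$, which is impossible. So $P_n=Q_n$ for large $n$. This contradicts $F(P_n)>0=F(Q_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
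Take $\Omega$ and $(x_1,x_2,x_3,x_4)$ from Proposition~\ref{asym}. For $s,t\ge0$ define nonnegative numbers $U,U',W,E$ by
\[
U^p=2a^p+s^p,\quad U'^p=2a'^p+s^p,\quad W^p=b^p+b'^p+t^p,\quad E^p=e^p+f^p+s^p+t^p .
\]
By the intermediate value theorem we can choose $s,t$ with $U+U'=2W$. Take $L>\max\{s,t\}$ and give
\[
X=\Omega\times\Omega\times[0,L]\times[0,L]
\]
the $\ell_p$ product metric. This space is compact and geodesic. It is $p$-round, because $F$ is additive over the factors and each factor is $p$-round. The corners of $[0,L]^2$ show that it is not $q$-round for any $q>p$. Thus $r(X)=p$.

The quadruple
\[
(x_1,x_2,0,0),\quad(x_2,x_1,s,0),\quad(x_3,x_4,s,t),\quad(x_4,x_3,0,t)
\]
has consecutive sides $U,W,U',W$, and both diagonals equal $E$. Since $F(x_1,x_2,x_3,x_4)=0$ and $U\ne U'$, strict convexity of $x\mapsto x^p$ gives
\[
2E^p=U^p+U'^p+2W^p>4W^p .
\]
Therefore $C_0(X)\ge2E/\max\{U+U',2W\}=E/W>2^{1/p}$.
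\end{proof}

\begin{thebibliography}{99}

\bibitem{ANN} A. Andoni, A. Naor and O. Neiman, \emph{Snowflake universality of Wasserstein spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018); arXiv:1509.08677.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{BFW} S. Buckley, K. Falk and D. Wraith, \emph{Ptolemaic spaces and CAT(0)}, Glasgow Math. J. 51 (2009), 301--314.

\bibitem{DN} G. Dragomir and A. Nicas, \emph{The quasi-hyperbolicity constant of a metric space}, arXiv:1908.04440.

\bibitem{FS} R. Frigerio and A. Sisto, \emph{Characterizing hyperbolic spaces and real trees}, Geom. Dedicata 142 (2009); arXiv:0810.1526.

\bibitem{GL} J. Gao and K.-S. Lau, \emph{On the geometry of spheres in normed linear spaces}, J. Austral. Math. Soc. Ser. A 48 (1990), 101--112.

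\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem{K} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{KST} N. Komuro, K.-S. Saito and R. Tanaka, \emph{On the class of Banach spaces with James constant $\sqrt2$}, Math. Nachr. 289 (2016), 1005--1020.

\bibitem{S} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003), 357--390.

\bibitem{W} S. Wenger, \emph{Gromov hyperbolic spaces and the sharp isoperimetric constant}, Invent. Math. 171 (2008), 227--255; arXiv:math/0609310.

\bibitem{WW} L. R. Williams and J. H. Wells, \emph{$L^p$ inequalities}, J. Math. Anal. Appl. 64 (1978), 518--529.

\end{thebibliography}

\end{document}
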